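\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\spt}{spt}
\def\f{\varphi}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\Cbar{\overline{C}}
\def\med{\medskip\noindent}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\title[Lipschitz potentials and mass quantization]{Lipschitz potentials and mass quantization for relaxed multi-marginal costs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

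\begin{abstract}
The multi-marginal Coulomb cost of Density Functional Theory extends by relaxation to sub-probabilities. Bouchitt\'e, Buttazzo, Champion and De Pascale proved that the dual problem of the relaxed cost has a Lipschitz solution with a limit at infinity. We give a short proof of this theorem, with an explicit Lipschitz constant. A single sup-convolution regularizes any good competitor, and the behavior at infinity follows by subtracting a constant. The argument is self-contained. It also yields, in a few lines each, their stratification and duality formulas and their theorem on the quantization of mass.
\end{abstract}

\maketitle

\section{Introduction}

In the strongly interacting limit of {\it Density Functional Theory}, the repulsion among $N\ge2$ electrons is measured by an optimal transport cost (see \cite{bdg,cfk}). For a probability $\rho$ on $\R^d$ this cost is
$$C(\rho)=\inf\left\{\int c\,dP\ :\ P\in\Pi(\rho)\right\},\qquad c(x_1,\dots,x_N)=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},$$
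where $\Pi(\rho)$ consists of the probabilities on $(\R^d)^N$ with all marginals equal to $\rho$. A continuous external potential $V$ vanishing at infinity may be too weak to hold all the electrons. One is thus led to the problem
\begin{equation}\label{minrelax}
\min\left\{\Cbar(\rho)-\int V\,d\rho\ :\ \rho\in\PP^-\right\}
\end{equation}
on the set $\PP^-$ of sub-probabilities, where $\Cbar$ is the relaxed cost
$$\Cbar(\rho)=\inf\left\{\liminf_nC(\rho_n)\ :\ \rho_n\text{ probabilities},\ \rho_n\weak\rho\right\}.$$

This problem was studied by Bouchitt\'e, Buttazzo, Champion and De Pascale in \cite{bbcd}. They represented $\Cbar$ in terms of the costs with $k\le N$ particles ({\it stratification}) and established the duality formula
\begin{equation}\label{introdual}
\Cbar(\rho)=\sup\left\{\int\psi\,d\rho+(1-\|\rho\|)\psi_\infty\ :\ \frac1N\sum_{i=1}^N\psi(x_i)\le c(x)\text{ on }(\R^d)^N\right\},
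\end{equation}
where $\psi$ is continuous with a finite limit $\psi_\infty$ at infinity. They then proved two theorems on optimizers:
\begin{itemize}
\item if $\|\rho\|<1$ and $\Cbar((1+\delta)\rho)<+\infty$ for some $\delta>0$, then \eqref{introdual} has a Lipschitz solution, and every solution agrees with a Lipschitz one on the support of $\rho$;
\item the least mass of a solution of \eqref{minrelax} is $k/N$, for an integer $k$ which is explicit in terms of $V$ ({\it quantization}).
\end{itemize}
We give short proofs of all four results, without using any statement of \cite{bbcd}.

The first theorem on optimizers is the difficult one, and it is our main concern (Theorem \ref{existence} below). In \cite{bbcd} an averaged $c$-transform is iterated infinitely many times on each term of a maximizing sequence. A second, monotone, maximizing sequence is then built, and its limit is controlled at infinity through primal-dual optimality conditions, which in turn rely on the stratification formula. We replace all this by two observations on the equivalent problem of maximizing $\int\f\,d\rho-M(\f)$, where $-M(\f)$ is the least energy of at most $N$ charges in the potential $-\f/N$.
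\begin{itemize}
\item If $\f\le NR$, then $M(\f)$ is unchanged when $\f$ is replaced by its smallest nonnegative majorant with Lipschitz constant $N(N-1)R^2$. Regularity is therefore obtained in one step.
\item If $\f\ge0$ has upper limit $a$ at infinity, then subtracting $a$ from $\f$ raises the dual value by $a(1-\|\rho\|)$. A maximizer must therefore have $a=0$.
\end{itemize}
The quantization theorem also needs no optimality conditions. The solutions of \eqref{minrelax} are the mixtures of optimal configurations of charges, and it suffices to count their points.

Several ingredients come from earlier work. From \cite{bbcd} we take the compactification of $\R^d$, the functional $M$, the use of distant points as in Lemma \ref{fill}, and the bound in Step 1 of Section \ref{proofsec}. The derivation of the duality from the Fenchel biconjugate follows \cite{bbcd} and Bindini and Bouchitt\'e \cite{bb}. For probabilities, Lipschitz potentials were obtained in \cite{bcd,cds} by truncating the cost. There the truncation is justified by keeping optimal plans away from the diagonals, and the regularity comes from $c$-conjugate potentials; see \cite{lel} for the behavior of such potentials at infinity. We use the same truncated cost, but we justify it by deleting points from a single configuration, in the spirit of the separation estimate in \cite[Proposition 4.6]{bbcd}. The Lipschitz majorant is the classical one of McShane \cite{mcs}. Finally, Di Marino, Lewin and Nenna \cite[Theorem 4.2]{dln} prove dual attainment for the related grand-canonical problem, under the same kind of hypothesis on $(1+\delta)\rho$.

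\smallskip
The paper is arranged as follows. Section \ref{srelax} describes $\Cbar$ by means of configurations with points at infinity and deduces the stratification formula. Section \ref{sdual} contains the duality formula, Section \ref{sexist} the existence of a Lipschitz potential, and Section \ref{squant} the quantization theorem. Statements of \cite{bbcd} are numbered as in the arXiv version of July 2019.

\medskip
We use the following notation.
\begin{itemize}
\item[--] $C_0$ is the space of continuous functions on $\R^d$ vanishing at infinity. Its dual $\M$, the space of finite signed measures, carries the weak* topology.
\item[--] $\PP(E)$ is the set of Borel probabilities on $E$, and $\PP^-\subset\M$ is the compact metrizable set of nonnegative measures with mass $\|\rho\|\le1$.
\item[--] For $\f:\R^d\to\R$ we write $\f_+=\max\{\f,0\}$, and we denote by $\f_\infty$ and $\f^\infty$ the lower and upper limits of $\f(z)$ as $|z|\to\infty$.
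\item[--] $c_k(x_1,\dots,x_k)=\sum_{1\le i<j\le k}|x_i-x_j|^{-1}$, so that $c_1=0$ and $c_N=c$.
\end{itemize}

\section{The relaxed cost and its stratification}\label{srelax}

\subsection{Configurations with points at infinity}

Let $X=\R^d\cup\{\omega\}$ be the one-point compactification of $\R^d$. We set $1/|a-b|=0$ when $a$ or $b$ is $\omega$, which makes $c$ lower semicontinuous on $X^N$. {\it Every function on $\R^d$ is extended by the value $0$ at $\omega$}; the elements of $C_0$ are then continuous on $X$. For $x\in X^N$, let $\nu(x)$ be the number of coordinates of $x$ lying in $\R^d$.

For a bounded Borel function $\f$ on $\R^d$ and for $\rho\in\PP^-$, we put
$$E_\f(x)=\frac1N\sum_{i=1}^N\f(x_i)-c(x),\qquad M(\f)=\sup_{X^N}E_\f,\qquad I_\rho(\f)=\int\f\,d\rho-M(\f).$$
Clearly $M(0)=0$, and the configurations with $\nu=1$ show that
\begin{equation}\label{supbound}
\sup\f\le N\,M(\f).
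\end{equation}

\begin{lemm}\label{fill}
If $\f^\infty\ge0$, then $\sup\{E_\f(x):\nu(x)=k\}$ is nondecreasing in $k\in\{0,\dots,N\}$. In particular $M(\f)=\sup_{(\R^d)^N}E_\f$.
\end{lemm}

\begin{proof}
Choose $|z_n|\to\infty$ with $\f(z_n)\to\f^\infty$. If $\nu(x)<N$, replace one coordinate $\omega$ of $x$ by $z_n$. The resulting $x^n$ satisfies $\nu(x^n)=\nu(x)+1$ and $E_\f(x^n)\to E_\f(x)+\f^\infty/N\ge E_\f(x)$.
\end{proof}

To $P\in\PP(X^N)$ we associate $\rho_P\in\PP^-$, the restriction to $\R^d$ of the average of its $N$ marginals. Thus
\begin{equation}\label{rhoP}
\int E_\f\,dP=\int\f\,d\rho_P-\int c\,dP,\qquad N\|\rho_P\|=\int\nu\,dP.
\end{equation}

We shall use the Fenchel--Moreau theorem \cite[Chapter I]{et} in this form. If $F:\M\to[0,+\infty]$ is convex and not identically $+\infty$, then its weak* lower semicontinuous envelope is
$$\rho\mapsto\sup_{\f\in C_0}\left\{\int\f\,d\rho-F^*(\f)\right\},\qquad\text{where }F^*(\f)=\sup_{\mu\in\M}\left\{\int\f\,d\mu-F(\mu)\right\}.$$

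\begin{prop}\label{repr}
For every $\rho\in\PP^-$,
\begin{equation}\label{two}
\Cbar(\rho)=\min\left\{\int c\,dP\ :\ P\in\PP(X^N),\ \rho_P=\rho\right\}=\sup_{\f\in C_0}I_\rho(\f).
\end{equation}
Moreover
\begin{equation}\label{weakdual}
I_\rho(\f)\le\Cbar(\rho)\qquad\text{for every bounded Borel function }\f.
\end{equation}
\end{prop}

\begin{proof}
Call $\Gamma(\rho)$ the infimum in the middle of \eqref{two}, and extend $\Gamma$ and $C$ to $\M$ by $+\infty$. The $N$-fold product of $\rho+(1-\|\rho\|)\delta_\omega$ is a competitor for $\Gamma(\rho)$. On the compact set $\PP(X^N)$, the map $P\mapsto\rho_P$ is affine and continuous, while $P\mapsto\int c\,dP$ is affine and lower semicontinuous. Hence the infimum is attained, and $\Gamma$ is convex with compact sublevel sets. The functional $C$ is convex as well. Since $\PP^-$ is compact and metrizable, $\Cbar$ is its lower semicontinuous envelope.

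Let $\f\in C_0$. By \eqref{rhoP}, $\Gamma^*(\f)$ is the supremum of $\int E_\f\,dP$ over $\PP(X^N)$, that is $M(\f)$. Likewise $C^*(\f)$ is the supremum of $\int E_\f\,dP$ over the probabilities on $(\R^d)^N$ with equal marginals. These include the symmetrized Dirac masses, so $C^*(\f)=\sup_{(\R^d)^N}E_\f=M(\f)$ by Lemma \ref{fill}. The Fenchel--Moreau theorem, applied to $C$ and to $\Gamma$, gives \eqref{two}. Integrating $E_\f\le M(\f)$ against an optimal $P$ gives \eqref{weakdual}.
\end{proof}

\subsection{Stratification}

For $\mu\in\PP^-$, let $\C_k(\mu)$ be the infimum of $\int c_k\,dQ$ over the nonnegative measures $Q$ on $(\R^d)^k$ with all marginals equal to $\mu$. The following result is \cite[Theorem 2.2]{bbcd}. It is not needed in the later sections.

\begin{theo}\label{strat}
For every $\rho\in\PP^-$,
$$\Cbar(\rho)=\min\left\{\sum_{k=1}^N\C_k(\rho_k)\ :\ \rho_k\in\PP^-,\ \sum_{k=1}^N\frac kN\rho_k=\rho,\ \sum_{k=1}^N\|\rho_k\|\le1\right\}.$$
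\end{theo}

\begin{proof}
Let $(\rho_k)$ be admissible and let $Q_k$ have all its $k$ marginals equal to $\rho_k$. The probability
\begin{equation}\label{layers}
P=\Big(1-\sum_{k=1}^N\|\rho_k\|\Big)\delta_\omega^{\otimes N}+\sum_{k=1}^NQ_k\otimes\delta_\omega^{\otimes(N-k)}
\end{equation}
satisfies $\rho_P=\rho$ and $\int c\,dP=\sum_k\int c_k\,dQ_k$. By \eqref{two}, $\Cbar(\rho)\le\sum_k\C_k(\rho_k)$.

Conversely, let $P$ be optimal in \eqref{two}. In each configuration, list first the coordinates lying in $\R^d$, and then average over their permutations. This changes neither $\rho_P$ nor $\int c\,dP$, and it brings $P$ to the form \eqref{layers} with symmetric $Q_k$. Their marginals $\rho_k$ are admissible, and $\sum_k\C_k(\rho_k)\le\int c\,dP=\Cbar(\rho)$.
\end{proof}

\section{Dual representation of the relaxed cost}\label{sdual}

Let $\B$ be the set of lower semicontinuous functions $\psi:\R^d\to\R$ which are bounded below and satisfy
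\begin{equation}\label{constraint}
\frac1N\sum_{i=1}^N\psi(x_i)\le c(x)\qquad\text{for all }x\in(\R^d)^N,
\end{equation}
and let $\A=\B\cap(C_0\oplus\R)$. Each $\psi\in\B$ is also bounded above, as one sees by testing \eqref{constraint} at $(z,z+e,\dots,z+(N-1)e)$ with a fixed unit vector $e$. We write
$$D_\rho(\psi)=\int\psi\,d\rho+(1-\|\rho\|)\psi_\infty.$$
The next statement is \cite[Theorem 3.2]{bbcd}.

\begin{theo}\label{duality}
For every $\rho\in\PP^-$,
\begin{equation}\label{cdual}
\Cbar(\rho)=\sup_{\psi\in\A}D_\rho(\psi)=\sup_{\psi\in\B}D_\rho(\psi).
\end{equation}
\end{theo}

\begin{proof}
For $\f\in C_0$, the definitions give
\begin{equation}\label{phitopsi}
\f-M(\f)\in\A,\qquad D_\rho\big(\f-M(\f)\big)=I_\rho(\f).
\end{equation}
Hence $\Cbar(\rho)\le\sup_\A D_\rho\le\sup_\B D_\rho$ by \eqref{two}. Conversely, let $\psi\in\B$ and $\f=\psi-\psi_\infty$. Since $\f^\infty\ge0$, Lemma \ref{fill} and \eqref{constraint} give $M(\f)\le-\psi_\infty$. By \eqref{weakdual},
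\begin{equation}\label{psitophi}
D_\rho(\psi)=\int\f\,d\rho+\psi_\infty\le I_\rho(\f)\le\Cbar(\rho),
\end{equation}
and \eqref{cdual} follows.
\end{proof}

\section{Existence of a Lipschitz optimal potential}\label{sexist}

We come to the main result, which is \cite[Theorem 4.2]{bbcd} with an explicit constant.

\begin{theo}\label{existence}
Let $\rho\in\PP^-$ with $\|\rho\|<1$, and assume that $(1+\delta)\rho\in\PP^-$ and $\Cbar((1+\delta)\rho)<+\infty$ for some $\delta>0$. Set
$$R=\frac{\Cbar((1+\delta)\rho)}{\delta},\qquad L=N(N-1)R^2.$$
\begin{itemize}
\item[i)] The suprema in \eqref{cdual} are attained at an $L$-Lipschitz function $u\in\A$.
\item[ii)] Every maximizer $\psi\in\B$ agrees $\rho$-a.e.\ with an $L$-Lipschitz maximizer in $\A$. If $\psi$ is continuous, in particular if $\psi\in\A$, the two agree on all of $\spt\rho$.
\end{itemize}
\end{theo}

\begin{rema}
In \cite{bbcd} the Lipschitz constant is said to depend only on $\delta$. This must be read with $\rho$ fixed: the constant obtained there involves $\Cbar((1+\delta)\rho)$, as ours does, and no bound can be uniform in $\rho$.

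Indeed, let $u\in\A$ be a $\lambda$-Lipschitz maximizer. Testing \eqref{constraint} at $(z,z+se,\dots,z+(N-1)se)$ gives $u(z)\le\lambda Ns+N^2/(2s)$ for all $s>0$. Hence $\Cbar(\rho)\le\sup u\le\sqrt{2N^3\lambda}$. Now fix $\delta<N-1$ and take $\rho=\frac1{(1+\delta)N}\sum_{i=1}^N\delta_{a_i}$, with distinct points $a_i$ at mutual distances at most $\varepsilon$. The hypotheses of the theorem hold. Whenever $\rho_P=\rho$ we have $c\ge(\nu-1)/\varepsilon$ $P$-a.e., so $\Cbar(\rho)\ge(N\|\rho\|-1)/\varepsilon$. This forces $\lambda\to\infty$ as $\varepsilon\to0$.
\end{rema}

\begin{rema}
The proof in \cite{bbcd} treats maximizers in $\A$. For those in $\B$, equality $\rho$-a.e.\ is the most one can ask, since lowering a maximizer at one point which is not an atom of $\rho$ produces another maximizer in $\B$.
\end{rema}

\subsection{A preliminary lemma}

All the regularity comes from the following fact.

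\begin{lemm}\label{envelope}
Let $R\ge0$ and $L=N(N-1)R^2$, and let $\f\le NR$ be a bounded Borel function. Then
$$\f^\sharp(z)=\sup_{w\in\R^d}\big\{\f_+(w)-L|z-w|\big\}$$
is $L$-Lipschitz and satisfies $\f_+\le\f^\sharp\le NR$ and $M(\f^\sharp)=M(\f)$.
\end{lemm}

\begin{proof}
Only the inequality $M(\f^\sharp)\le M(\f)$ is not obvious. Consider the truncated cost $c^R(y)=\sum_{i<j}\min\{1/|y_i-y_j|,R\}$. We claim that
\begin{equation}\label{trunc}
\frac1N\sum_{i=1}^N\f_+(y_i)-c^R(y)\le M(\f)\qquad\text{for all }y\in X^N.
\end{equation}
Moving a coordinate $y_i\in\R^d$ to $\omega$ does not decrease the left-hand side in either of the following cases.
\begin{itemize}
\item[--] $\f(y_i)<0$. Then the first term is unchanged and $c^R$ does not increase.
\item[--] $1/|y_i-y_j|>R$ for some $j\ne i$. Then the first term drops by at most $R$, and $c^R$ drops by at least $R$.
\end{itemize}
After at most $N$ such moves neither case occurs, and the left-hand side is then a value of $E_\f$. This proves \eqref{trunc}.

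The function $r\mapsto\min\{1/r,R\}$ is $R^2$-Lipschitz on $[0,+\infty)$, and each index belongs to $N-1$ pairs. Hence, for $x,y\in(\R^d)^N$,
$$c^R(y)\le c^R(x)+(N-1)R^2\sum_{i=1}^N|x_i-y_i|\le c(x)+\frac LN\sum_{i=1}^N|x_i-y_i|.$$
Together with \eqref{trunc}, this gives
$$\frac1N\sum_{i=1}^N\big(\f_+(y_i)-L|x_i-y_i|\big)-c(x)\le M(\f).$$
Taking the supremum in $y$, we get $E_{\f^\sharp}\le M(\f)$ on $(\R^d)^N$. Since $\f^\sharp\ge0$, Lemma \ref{fill} yields $M(\f^\sharp)\le M(\f)$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}\label{proofsec}

We write $I=I_\rho$ and argue in three steps.

\med{\bf Step 1. }{\it If $\f$ is a bounded Borel function with $I(\f)\ge0$, then $\f\le NR$ and}
\begin{equation}\label{gain}
I(\f^\sharp)=I(\f)+\int(\f^\sharp-\f)\,d\rho\ge I(\f).
\end{equation}
Apply \eqref{weakdual} to the measure $(1+\delta)\rho$:
$$\delta M(\f)\le(1+\delta)I(\f)+\delta M(\f)=I_{(1+\delta)\rho}(\f)\le\Cbar((1+\delta)\rho)=\delta R.$$
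Thus $\f\le NR$ by \eqref{supbound}, and \eqref{gain} follows from Lemma \ref{envelope}.

\med{\bf Step 2. }{\it There is an $L$-Lipschitz function $\f:\R^d\to[0,NR]$ with $I(\f)=\Cbar(\rho)$.}

\smallskip\noindent
By \eqref{two} there are $\f_n\in C_0$ with $I(\f_n)\to\Cbar(\rho)$. As $I(0)=0$, we may assume that $I(\f_n)\ge0$. The functions $\f_n^\sharp$ are then $L$-Lipschitz with values in $[0,NR]$. By the Arzel\`a--Ascoli theorem, along a subsequence they converge pointwise to a function $\f$ with the same properties. Dominated convergence gives $\int\f_n^\sharp\,d\rho\to\int\f\,d\rho$. Moreover $E_{\f_n^\sharp}\to E_\f$ pointwise, so $M(\f)\le\liminf_nM(\f_n^\sharp)$. Therefore, by \eqref{gain},
$$I(\f)\ge\limsup_nI(\f_n^\sharp)\ge\Cbar(\rho),$$
and equality holds by \eqref{weakdual}. In particular $\Cbar(\rho)$ is finite.

\med{\bf Step 3. }{\it Every bounded continuous $\f\ge0$ with $I(\f)=\Cbar(\rho)$ belongs to $C_0$.}

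\smallskip\noindent
Let $a=\f^\infty\ge0$. Lemma \ref{fill} applies to both $\f$ and $\f-a$, and $E_{\f-a}=E_\f-a$ on $(\R^d)^N$. Hence $M(\f-a)=M(\f)-a$, and \eqref{weakdual} gives
$$\Cbar(\rho)\ge I(\f-a)=\Cbar(\rho)+a(1-\|\rho\|).$$
Since $\|\rho\|<1$, we get $a=0$.

\begin{proof}[Conclusion]
The function $\f$ of Step 2 belongs to $C_0$ by Step 3. In view of \eqref{phitopsi}, $u=\f-M(\f)$ satisfies i).

For ii), let $\psi\in\B$ be a maximizer and let now $\f=\psi-\psi_\infty$. Equality holds throughout \eqref{psitophi}, so $I(\f)=\Cbar(\rho)\ge0$ and $M(\f)=-\psi_\infty$. Comparing \eqref{gain} with \eqref{weakdual}, we find that $I(\f^\sharp)=\Cbar(\rho)$ and that $\f^\sharp=\f$ $\rho$-a.e. By Step 3 and \eqref{phitopsi},
$$u=\f^\sharp-M(\f^\sharp)=\f^\sharp+\psi_\infty$$
is an $L$-Lipschitz maximizer in $\A$, and $u=\psi$ $\rho$-a.e. If $\psi$ is continuous, the set $\{u=\psi\}$ is closed, so it contains $\spt\rho$.
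\end{proof}

\section{Quantization of the minimal mass}\label{squant}

Fix $V\in C_0$ and let $\mathcal S_V$ be the set of solutions of \eqref{minrelax}. Put $m_0=0$ and
$$m_k=\sup\left\{\frac1N\sum_{i=1}^kV(x_i)-c_k(x_1,\dots,x_k)\ :\ x_i\in\R^d\right\},\qquad1\le k\le N.$$
This is the number written $M_k(\frac kNV)$ in \cite{bbcd}. Let $k_N(V)$ be the largest $k\in\{1,\dots,N\}$ with $m_k>m_{k-1}$. If there is no such $k$, which happens exactly when $V\le0$, let $k_N(V)=0$. The following result is \cite[Theorem 5.6]{bbcd}.

\begin{theo}\label{quant}
For every $V\in C_0$,
$$\min\big\{\|\rho\|\ :\ \rho\in\mathcal S_V\big\}=\frac{k_N(V)}N.$$
\end{theo}

\begin{proof}
The function $E_V$ is upper semicontinuous on the compact space $X^N$, so the set $G=\{E_V=M(V)\}$ is closed and nonempty. By \eqref{rhoP} and \eqref{two},
$$\Cbar(\rho)-\int V\,d\rho=\min\left\{-\int E_V\,dP\ :\ P\in\PP(X^N),\ \rho_P=\rho\right\}.$$
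Hence the value of \eqref{minrelax} is $-M(V)$, and
$$\mathcal S_V=\big\{\rho_P\ :\ P\in\PP(X^N),\ P(G)=1\big\}.$$
Since $N\|\rho_P\|=\int\nu\,dP$, the least mass in $\mathcal S_V$ is $\frac1N\min_G\nu$, and it is reached when $P$ is a suitable Dirac mass.

It remains to compute $\min_G\nu$. By Lemma \ref{fill}, $m_k$ is the maximum of $E_V$ on the compact set $\{\nu\le k\}$. Thus $m_0\le\dots\le m_N=M(V)$, and $G$ meets $\{\nu\le k\}$ if and only if $m_k=m_N$, that is, if and only if $k\ge k_N(V)$.
\end{proof}

\begin{rema}
If $m_N>m_{N-1}$, then $k_N(V)=N$. In this case every solution of \eqref{minrelax} is a probability, and $G\subset(\R^d)^N$, so the supremum defining $m_N$ is attained. This is \cite[Theorem 5.1]{bbcd}.
\end{rema}

\end{document}
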